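# Sharp classification of isolated singularities of the negative-gravity capillary equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng, Li, Liu and Ma proved that an isolated singularity of $\operatorname{div}(Du/\sqrt{1+|Du|^2})=-u$ in $\mathbb R^n$ is either bounded or, up to sign, a pole with a universal expansion modulo $O(|x|^5)$. We sharpen both alternatives. We find the exact, exponentially small, leading term of the difference of any two poles, and show that every such term occurs. For $n\le7$ we determine all leading profiles of bounded singularities. Non-removable bounded singularities exist in every dimension, which answers a question of Finn from 1976. We also prove two removability criteria with optimal constants in all dimensions, and show that the classification of bounded singularities fails for $n=8$.

## 1. Introduction

Let $n\ge2$. We study $C^2$ solutions of
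$$\mathcal Mu:=\operatorname{div}\frac{Du}{\sqrt{1+|Du|^2}}=-u\qquad\text{in }B_R\setminus\{0\}\subset\mathbb R^n. \tag{1}$$
Solutions that agree near $0$ are identified. The singularity is *removable* if $u$ extends analytically across $0$. A *pole* is a solution with $u(x)\to+\infty$ as $x\to0$.

### Known results

Concus and Finn [CF] constructed a radial pole $U$. Nickolov [N] proved its uniqueness among radial poles for $n=2$. Finn [F] showed that $u=o(|x|^{-1})$ implies boundedness, and asked whether bounded singularities of (1) are removable. His non-removable examples solve modified equations; see [DLLM, §1.2]. The best general result is the following.

**Theorem 0** (Deng–Li–Liu–Ma [DLLM, Theorem 1.1 and proof of Proposition 8.2]). *Let $u$ solve (1).*

*(a) Either $u$ is bounded near $0$, or one of $\pm u$ is a pole.*

*(b) A pole satisfies*
$$u(x)=\frac{n-1}{|x|}-\frac{n+3}{2(n-1)^2}|x|^3+O(|x|^5). \tag{2}$$
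*As $t\to\infty$, the rescaled graphs $\{(tx,t(u(x)-t))\}$ over a fixed small ball converge to $\partial B_{n-1}\times\mathbb R$, smoothly and with multiplicity one on bounded height slabs.*

*(c) If $u$ is bounded and $n\le7$, then $u$ extends continuously, and the graph of the extension is a real-analytic hypersurface.*

That paper also shows that the angular oscillation of a pole decays exponentially at an unspecified rate (Proposition 7.6). It states that some nonradial poles are exponentially close to $U$ (Remark 1.5). It leaves Finn's question open and gives no modulus of continuity.

### New results

For $\ell\ge2$ put
$$c_\ell=\frac{n-1}{2}\sqrt{(\ell-1)(\ell+n-1)}.$$

**Theorem A (poles).** *Let $n\ge2$.*

*(i) If $u\ne\tilde u$ are poles, there are $\ell\ge2$ and a spherical harmonic $Y\neq0$ of degree $\ell$ such that*
$$\tilde u(x)-u(x)=|x|^{-\frac{n+2}{2}}\,e^{-c_\ell/|x|^2}\Big(Y\big(x/|x|\big)+O(|x|^2)\Big). \tag{3}$$

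*(ii) For every pole $u$ and every such $\ell$ and $Y$, there is a pole $\tilde u$ satisfying (3).*

In particular, every pole satisfies
$$u(x)=U(x)+O\Big(|x|^{-\frac{n+2}{2}}\exp\Big(-\frac{(n-1)\sqrt{n+1}}{2|x|^2}\Big)\Big),$$
and this remainder is optimal. All poles therefore share one expansion to every algebraic order. Two poles coincide if their difference is $O(e^{-c/|x|^2})$ for every $c$.

**Theorem B (bounded singularities).**

*(i) Let $2\le n\le7$, and let $u$ be bounded with a non-removable singularity. Then there are $a\in\mathbb R$, an odd integer $m\ge3$ and $b\in\mathbb R^n\setminus\{0\}$, with $|b|\ge6$ if $m=3$, such that*
$$(u(x)-a)^m=b\cdot x+o(|x|),\qquad u\in C^{0,1/m}\text{ near }0. \tag{4}$$

*(ii) In every dimension $n\ge2$, every such triple $(a,m,b)$ is realized by a solution of (1).*

So the answer to Finn's question is negative. For $n\le7$, the optimal Hölder exponents of bounded non-removable singularities are exactly $\frac13,\frac15,\frac17,\dots$

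**Theorem C (removability in all dimensions).** *Let $n\ge2$ and let $u$ solve (1).*

*(i) Put $\Lambda(u)=\limsup_{x\to0}|x|^2|Du(x)|$. Then $\Lambda(u)=0$ if the singularity is removable, $\Lambda(u)=n-1$ if $u$ is unbounded near $0$, and $\Lambda(u)\ge2(n-1)$ otherwise. Every value in $[2(n-1),\infty]$ occurs.*

*(ii) The singularity is removable if*
$$\limsup_{x,y\to0,\ x\neq y}\frac{|u(x)-u(y)|^3}{|x-y|}<24.$$
*There is a non-removable singularity for which this upper limit equals $24$.*

**Theorem D (the bound $n\le7$ is optimal).** *For $n=8$ there is a solution of (1) with $\max_{|x|=r}|u|\asymp r^{3/5}$. The tangent cone of its graph at the origin is $\mathbf C\times\mathbb R$, where $\mathbf C$ is the Simons cone.*

Thus Theorem B(i) and the regularity of the graph in Theorem 0(c) both fail for $n=8$. We do not decide whether every bounded solution is continuous when $n\ge8$. Theorems B(ii), C(ii) and D do not depend on Theorem 0.

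### Conventions and standard tools

Put $k=n-1$ and write points of $\mathbb R^{n+1}$ as $(x,z)$. For a hypersurface $\Sigma$ with unit normal $N$, let $H=\operatorname{div}N$ and $L_\Sigma=\Delta_\Sigma+|A|^2$. With the upward normal, (1) says $H=z$. If $H=Kz$ for a constant $K$, the identity $L_\Sigma N=\nabla H$ shows that $J=N\cdot e_z$ satisfies
$$L_\Sigma J=K(1-J^2). \tag{5}$$

We use three standard facts.

**(T1)** If $Du$ is bounded near $0$, the singularity is removable. Indeed, $u$ is then a Lipschitz weak solution in a full ball, and elliptic regularity applies.

**(T2)** [MP] On $\mathbb R\times S^k$, the operator $\partial_\tau^2+\Delta+\lambda$ is an isomorphism $e^{-b\tau}C^{2,1/2}\to e^{-b\tau}C^{0,1/2}$, provided it annihilates no nonzero function $e^{-\mu\tau}Y(\theta)$ with $\operatorname{Re}\mu=b$.

**(T3)** ([R]; see also [LNW, Theorem 1.2]) Let $a^{ij}$ be real, Lipschitz and elliptic near $0$. Suppose
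$$|a^{ij}\partial_{ij}f|\le C_1|y|^{-2}|f|+C_2|y|^{-1}|Df|,$$
with $C_2$ sufficiently small. If $f$ vanishes to infinite order at $0$, then $f=0$ near $0$.

## 2. Proof of Theorem B

Write $x=(x_1,x')$, $\zeta=z-a$ and $p=(0,a)\in\mathbb R^{n-1}\times\mathbb R$. Call a real-analytic germ $g(x',z)$ at $p$ *admissible* if
$$\mathcal Mg=z,\qquad g(p)=0,\qquad Dg(p)=0,\qquad g_z>0\ \text{ away from }p.$$
Here $\mathcal M$ acts in the $n$ variables $(x',z)$. We have $\mathcal Mg=a^{ij}(Dg)g_{ij}$ with $a^{ij}(\xi)=\delta^{ij}+O(|\xi|^2)$. Differentiating in $z$, we see that the first three conditions alone imply
$$\Delta g_z(p)=1. \tag{6}$$

**Lemma 1.** *Let $g$ be admissible. Then $g(0,z)=c\zeta^m+O(\zeta^{m+1})$, where $c>0$, $m\ge3$ is odd, and $c\le1/6$ if $m=3$. The relation $x_1=g(x',u(x))$ defines a solution of (1) satisfying (4) with $b=e_1/c$.*

*Proof.* The function $g(0,\cdot)$ is analytic and strictly increasing, with zero derivative at $a$. This gives the expansion. Since $g_z$ has a minimum at $p$, its Hessian there is nonnegative. So (6) gives $g_{zzz}(p)\le1$, which is the bound on $c$.

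The map $(x',z)\mapsto(g,x')$ is a homeomorphism from a neighbourhood of $p$ onto a neighbourhood of $0$, and an analytic diffeomorphism away from $p$. Hence $u$ is well defined, continuous, and analytic away from $0$. The upward normal of its graph is $(-1,Dg)/\sqrt{1+|Dg|^2}$, so $H=\mathcal Mg=z$. This is (1).

Since $Dg(p)=0$, we have $x_1=(c+o(1))(u-a)^m+o(|x'|)$. This gives the expansion in (4). For the same reason, as $x,y\to0$,
$$|g(x',u(x))-g(x',u(y))|=|x_1-y_1+g(y',u(y))-g(x',u(y))|\le(1+o(1))|x-y|. \tag{7}$$
Near $p$ we have $\partial_z^mg\ge c$. The $m$-th finite difference of $g(x',\cdot)$ with step $h/m>0$ is therefore at least $c(h/m)^m$. By monotonicity it is at most $2^m(g(x',z+h)-g(x',z))$. Together with (7), this yields $|u(x)-u(y)|^m\le C|x-y|$. ∎

*Proof of B(i).* By Theorem 0(c), the completed graph is an analytic hypersurface meeting the vertical axis at a single point, of height $a$. Its tangent plane there is vertical, since otherwise the singularity is removable.

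Rotate so that $N=-e_1$ at this point, and write the hypersurface as $x_1=g(x',z)$. Then $\mathcal Mg=z$. Off the axis, $g_z/\sqrt{1+|Dg|^2}=J>0$. So $g$ is admissible and Lemma 1 applies. ∎

*Proof of B(ii).* After a rotation, $b=e_1/c$ with $c>0$. We construct an admissible $g$ by the Cauchy–Kovalevskaya theorem.

*Case 1: $m\ge5$, or $m=3$ and $c<1/6$.* Put
$$\lambda=\frac1{2k}\quad(m\ge5),\qquad \lambda=\frac{1-6c}{2k}\quad(m=3).$$
Write $x'=(x'',x_n)$, where $x''$ is absent if $n=2$. Solve $\mathcal Mg=z$ with data
$$g=c\zeta^m+\lambda\zeta|x''|^2,\qquad g_{x_n}=0\qquad\text{on }\{x_n=0\}.$$
By uniqueness $g$ is even in $x_n$. Hence $g_z=mc\zeta^{m-1}+\lambda|x''|^2+x_n^2E$ with $E$ analytic, and (6) gives $E(p)=\lambda$. Thus
$$g_z=mc\zeta^{m-1}+(\lambda+o(1))|x'|^2, \tag{8}$$
and $g$ is admissible.

*Case 2: $m=3$ and $c=1/6$.* Let $G(x')$ describe a piece of a sphere or hyperplane, with $\mathcal MG=a$, $G(0)=0$ and $DG(0)=0$. Solve $\mathcal Mg=z$ with data $g=G$ and $g_z=|x'|^4$ on $\{z=a\}$.

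On this hyperplane the equation gives $g_{zz}=O(g_z^2+g_z|D_{x'}g_z|)=O(|x'|^7)$. By (6), $g_{zzz}(p)=1$. Therefore
$$g_z=(1+o(1))\big(|x'|^4+\tfrac12\zeta^2\big), \tag{9}$$
and $g$ is admissible with $c=1/6$. ∎

## 3. Proof of Theorem A

We reduce the problem to an equation on a half-cylinder and analyse it in the manner of Agmon and Nirenberg [AN]. In this section $\nabla$ and $\Delta$ act on $S^k$, and $\|\cdot\|$ is the $L^2(S^k)$ norm.

### 3.1 Cylindrical coordinates

By Theorem 0(b), the high part of the graph of a pole has the form $|x|=\rho(t,\theta)$, where $t$ is the height and $\theta=x/|x|$. Its mean curvature is
$$H=\frac{k}{\rho Q}-\partial_t\Big(\frac{\rho_t}{Q}\Big)-\frac1\rho\operatorname{div}\frac{\nabla\rho}{\rho Q},\qquad Q=\sqrt{1+\rho_t^2+|\nabla\rho|^2/\rho^2}. \tag{10}$$
Set
$$s=\frac{t^2}{2k},\qquad \rho=\frac kt e^v,\qquad P=\rho_t=e^v\Big(v_s-\frac1{2s}\Big).$$
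The equation $H=t$ becomes
$$\mathcal F(v):=\rho(t-H)=e^v\partial_s\frac PQ+\operatorname{div}\frac{\nabla v}{Q}+ke^v-\frac kQ=0.$$
The expression $\mathcal F$ is analytic in $(1/s,v,Dv,D^2v)$ near zero, with linear part $v_{ss}+\Delta v+kv$. By Theorem 0(b), $v\to0$ with all derivatives as $s\to\infty$, and
$$v=-\frac{n+3}{8k}s^{-2}+O(s^{-3}). \tag{11}$$

We recall a construction of the radial pole, to have derivative bounds in all dimensions. For $v=v(s)$ the equation reads $v''+kv=\Gamma(1/s,v,v')$, with $\Gamma$ analytic and vanishing to second order. Recursion gives a formal solution $\sum_{j\ge2}b_js^{-j}$.

Let $v_i$ be its truncation at order $i$. The remainder $y=v-v_i$ must satisfy $y''+ky=\Gamma_i(s,y,y')$, where $\Gamma_i(s,0,0)=O(s^{-i-1})$. For large $s$ and $|y|+|y'|\le1/s$, the Lipschitz constant of $\Gamma_i$ in $(y,y')$ is at most $C/s$, with $C$ independent of $i$. For large $i$, the map
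$$y\mapsto k^{-1/2}\int_s^\infty\sin\big(\sqrt k(\sigma-s)\big)\,\Gamma_i(\sigma,y,y')\,d\sigma$$
is therefore a contraction on a ball for the norm $\sup_{s\ge s_0}s^i(|y|+|y'|)$, if $s_0$ is large.

We obtain a solution $v_0$ which is $O(s^{-2})$ together with all its derivatives. Write $\rho_0,P_0,Q_0$ for the associated quantities. Since $P_0<0$, this solution defines a radial pole $U$.

### 3.2 Normal form

Define $\tau$ by $d\tau=Q_0\,dt/\rho_0=Q_0e^{-v_0}ds$, normalized so that $\tau=s+O(1/s)$. Put
$$\alpha=\frac{\rho_0^{(k-1)/2}}{Q_0}\asymp\tau^{-(n-2)/4},\qquad \beta=\frac1{\alpha\rho_0}\asymp\tau^{n/4},\qquad q=\frac{\alpha_{\tau\tau}}{\alpha}.$$
Since $\partial_\tau\log\rho_0=P_0/Q_0$, the function $q$ and all its derivatives are $O(\tau^{-2})$.

By (10), the linearization of $-H$ at $\rho_0$ is
$$w\mapsto\rho_0^{-k}\partial_t\big(\rho_0^kQ_0^{-3}w_t\big)+\frac{(\Delta+k)w}{\rho_0^2Q_0}
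=\frac{\alpha^{-2}(\alpha^2w_\tau)_\tau+(\Delta+k)w}{\rho_0^2Q_0}.$$
Set $\psi=\alpha(\rho-\rho_0)$, so that $\beta\psi=\rho/\rho_0-1$. Then
$$\rho_0Q_0(t-H)=\frac{Q_0\,\mathcal F(v_0+\log(1+\beta\psi))}{1+\beta\psi},$$
and the equation becomes
$$L\psi=\beta^{-1}\mathcal N(\beta\psi),\qquad L=\partial_\tau^2+\Delta+k-q. \tag{12}$$
Here $\mathcal N(\phi)$ is a smooth function of $(\tau,\phi,D\phi,D^2\phi)$. It vanishes to second order at the zero jet, and its derivatives are bounded near that jet uniformly in $\tau$.

The difference $\chi=\tilde\psi-\psi$ of two poles therefore solves
$$L\chi=\mathcal E\chi. \tag{13}$$
Here $\mathcal E$ is a linear second-order operator. The local $C^j$ norms of its coefficients are bounded by a constant times the local $C^{j+2}$ norms of $\beta\psi$ and $\beta\tilde\psi$. These tend to zero, so interior estimates give
$$\|\chi\|_{C^j([\tau,\tau+1]\times S^k)}\le C_j\sup_{|\sigma-\tau|\le2}\|\chi(\sigma)\|. \tag{14}$$
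Thus power and exponential bounds on $\|\chi\|$ pass to all derivatives.

On harmonics of degree $\ell\ge1$ we have $-(\Delta+k)=\mu_\ell^2$, where
$$\mu_\ell=\sqrt{(\ell-1)(\ell+k)}.$$
Note that $\mu_2\ge\sqrt3$.

### 3.3 Exponential decay

**Lemma 2.** *Every pole satisfies $\psi=O(e^{-\epsilon\tau})$ for some $\epsilon>0$.*

*Proof.* Put $d=3+n/4$. By (11), $\beta\psi=O(\tau^{-3})$, so
$$M(T):=\sup_{\tau\ge T}\tau^d\|\psi(\tau)\|<\infty.$$
Apply (13) and (14) to the given pole and $U$. The coefficients of $\mathcal E$ are $O(\tau^{-3})$. Hence, for large $T$, the function $f=L\psi$ satisfies
$$\|f(\tau)\|\le CM(T)\tau^{-d-3}\qquad(\tau\ge T+2),$$
with $C$ independent of $T$. We estimate the components of $\psi$ on this range.

*Degree zero.* The component $y$ solves $y''+(k-q)y=f_0$. The quantity $E=(y'^2+ky^2)^{1/2}$ tends to zero and satisfies $|E'|\le|q|E+|f_0|$. Since $q$ is integrable,
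$$|y|\le C\int_\tau^\infty|f_0|\le CM(T)\tau^{-d-2}.$$

*Degree one.* Each component solves $(\alpha^2(y/\alpha)')'=\alpha f_1$. Both $y/\alpha$ and $\alpha y'-\alpha'y$ tend to zero. Hence
$$|y(\tau)|\le\alpha(\tau)\int_\tau^\infty\alpha(\sigma)^{-2}\Big(\int_\sigma^\infty\alpha|f_1|\Big)d\sigma\le CM(T)\tau^{-d-1}.$$

*Higher degrees.* The norm $h(\tau)$ of the remaining part tends to zero. Wherever $h>0$,
$$h''\ge(\mu_2^2+q)h-\|f\|\ge2h-\|f\|.$$
The maximum principle gives
$$h(\tau)\le h(T+2)e^{-(\tau-T-2)}+CM(T)\tau^{-d-3}.$$

For large $T$, these estimates give $M(T+6)\le(e^{-2}+C/T)M(T)\le M(T)/2$. Iteration proves the lemma. ∎

### 3.4 The leading term

For $\ell\ge2$, the equation $y''=(\mu_\ell^2+q)y$ has a decaying solution
$$y_\ell=e^{-\mu_\ell\tau}(1+O(1/\tau)),$$
unique up to a factor. This holds because $q=O(\tau^{-2})$. Let $X_b^j(T)=e^{-b\tau}C^{j,1/2}([T,\infty)\times S^k)$.

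**Lemma 3.** *Let $b>0$ and $b\notin\{\mu_\ell\}$.*

*(a) For large $T$, the operator $L$ has a right inverse $G_b:X^0_b(T)\to X^2_b(T)$, bounded independently of $T$.*

*(b) Every exponentially decaying solution of $L\chi=0$ has the form*
$$\chi=\sum_{\ell\ge2,\ \mu_\ell<b}y_\ell Y_\ell+O(e^{-b\tau}), \tag{15}$$
*where $Y_\ell$ is a spherical harmonic of degree $\ell$.*

*Proof.* (a) Extend the right-hand side by reflection and cutoff, and apply (T2) to $\partial_\tau^2+\Delta+k$. Absorb $q$ by a Neumann series.

(b) The components of degrees zero and one vanish, by the estimates in Lemma 2 with $f=0$. Every other component is a multiple of $y_\ell$. The norm $h$ of the part with $\mu_\ell>b$ satisfies $h''\ge b^2h$ for large $\tau$, wherever $h>0$. Hence $h=O(e^{-b\tau})$. ∎

Let $\chi$ be the difference of two poles. By Lemma 2, the coefficients of $\mathcal E$ are $O(e^{-2\epsilon\tau})$ for some $\epsilon>0$.

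Suppose $\chi=O(e^{-a\tau})$ with $a>0$, and choose $b\in(a+\epsilon,a+2\epsilon)\setminus\{\mu_\ell\}$. Lemma 3(b), applied to $\chi-G_b\mathcal E\chi$, shows that $\chi$ has the form (15). If all the $Y_\ell$ vanish, repeat the argument with $b$ in place of $a$. We conclude that either
$$\chi=e^{-\mu_\ell\tau}\big(Y+O(1/\tau)\big)\quad\text{for some }\ell\ge2\text{ and some }Y\neq0\text{ of degree }\ell, \tag{16}$$
or $\chi$ decays faster than every exponential.

Comparing with $U$, we find that every pole has $\psi=O(e^{-\mu_2\tau})$. Since $\mu_2>3/2$, both $\beta\psi$ and the coefficients of $\mathcal E$ are $O(e^{-3\tau/2})$, with all derivatives.

Suppose now that $\chi$ decays faster than every exponential. Put $y=e^{-\tau}\theta\in\mathbb R^n$ and $f(y)=|y|^{1-n/2}\chi$. Then $f$ extends smoothly to $0$ and vanishes there to infinite order. Moreover,
$$|y|^2\Delta_yf=|y|^{1-n/2}\Big(\partial_\tau^2+\Delta-\frac{(n-2)^2}{4}\Big)\chi.$$
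So (13) gives
$$|(\delta^{ij}+e^{ij})\partial_{ij}f|\le C|y|^{-2}|f|+C|Df|,$$
with $e^{ij}=O(|y|^{3/2})$ and $De^{ij}=O(|y|^{1/2})$. By (T3) on a small ball, $f=0$ near $0$. Hence (16) holds for any two distinct poles.

*Proof of A(i).* Let $x=r\theta$, $t=u(x)$ and $\tilde t=\tilde u(x)$. Both heights equal $k/r+O(r^3)$. Since $v$ and $v_s$ are $O(s^{-2})$,
$$\rho_t=-kt^{-2}(1+O(t^{-2})). \tag{17}$$
From $\rho(t,\theta)=\tilde\rho(\tilde t,\theta)=r$ we get
$$(\tilde\rho-\rho)(\tilde t,\theta)=\rho(t,\theta)-\rho(\tilde t,\theta)=k^{-1}r^2(1+O(r^2))(\tilde t-t).$$
The left side is $\chi/\alpha$ at height $\tilde t$. At that height,
$$\tau=\frac{k}{2r^2}+O(r^2),\qquad \alpha=r^{(n-2)/2}(1+O(r^2)).$$
Since $c_\ell=k\mu_\ell/2$, (16) gives (3) with $kY$ in place of $Y$. ∎

*Proof of A(ii).* Choose $b\in(\mu_\ell,\mu_\ell+1)\setminus\{\mu_j\}$. We seek $\tilde\psi=\psi+k^{-1}y_\ell Y+\eta$ with
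$$\eta=G_b\Big[\beta^{-1}\mathcal N(\beta\tilde\psi)-\beta^{-1}\mathcal N(\beta\psi)\Big].$$
For $\eta$ in the unit ball of $X_b^2(T)$, the bracket is $O(e^{-(\mu_\ell+3/2)\tau})$ in $C^{0,1/2}$. So the right side has norm at most $Ce^{-T/2}$. Its Lipschitz constant in $\eta$ is at most $Ce^{-3T/2}$.

For large $T$ there is therefore a fixed point. The resulting $\tilde\psi$ solves (12) and is smooth by elliptic regularity. The corresponding $\tilde\rho$ tends to zero and satisfies (17). Hence it describes the graph of a pole over a punctured neighbourhood of $0$. The computation in part (i) gives (3). ∎

## 4. Proof of Theorem C

### Part (i)

The removable case is trivial. For a pole, $|Du|=\sqrt{1+|\nabla v|^2}/|\rho_t|$, so (17) gives $|x|^2|Du|\to k$.

Let $u$ be bounded with $\Lambda(u)<2k$. We show that the singularity is removable. On the graph $\Sigma$ we have $J=(1+|Du|^2)^{-1/2}$. Put $r=|x|$. We can choose $\lambda>1/(2k)$ so that
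$$f:=J-\lambda r^2>0\qquad\text{for small }r>0.$$
Since $H=u$ is bounded,
$$\Delta_\Sigma r^2=2(k+J^2)-2H\,(x,0)\cdot N\ge2k-Cr.$$
By (5), $\Delta_\Sigma J\le1$. Hence $f>0$ and $\Delta_\Sigma f\le-c<0$ on some region $0<r\le r_0$.

If $n\le3$, Theorem 0(c) shows that $f$ extends smoothly to the point of the graph on the axis. It cannot vanish there, because that point would be a minimum with $\Delta_\Sigma f<0$.

If $n\ge4$, then after decreasing $r_0$,
$$\Delta_\Sigma r^{-1/2}\le\tfrac14r^{-5/2}(5-2k+Cr)<0.$$
So $f+\epsilon r^{-1/2}$ is strictly superharmonic and tends to $+\infty$ at the axis. Its minimum lies on $r=r_0$. Letting $\epsilon\to0$ gives $J\ge\min_{r=r_0}f>0$.

In both cases $Du$ is bounded, and (T1) applies.

For the examples of Section 2 we have $|Du|=(1+o(1))/g_z$ and $|x|^2=|x'|^2+g^2$. In Case 1, $g^2=O(\zeta^{2m})+o(|x'|^2)=o(g_z)$. So (8) gives $\Lambda=1/\lambda$, which takes every value in $[2k,\infty)$. In Case 2, (9) gives $\Lambda=\infty$. ∎

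### Part (ii)

We use the two-point method of Ishii and Lions [IL]. Choose $K_0<K<24^{1/3}$ so that $u$ extends continuously and satisfies
$$|u(x)-u(y)|\le K_0|x-y|^{1/3}\quad\text{on }\overline B_\delta$$
for all small $\delta$.

*The extension is a viscosity solution at $0$.* Suppose that a smooth $\varphi$ touches $u$ strictly from above at $0$, and that $\mathcal M\varphi(0)<-u(0)$. Then $\mathcal Mu-\mathcal M\varphi\ge c>0$ in a small punctured ball. For small $\epsilon>0$, the function $f=(u-\varphi+\epsilon)_+$ has compact support in the ball and is positive at $0$.

Let $\chi_j\to1$ be cutoffs vanishing near $0$, with $\int|D\chi_j|\to0$. The field $\xi/\sqrt{1+|\xi|^2}$ is monotone and bounded by one. Integration by parts therefore gives
$$c\int f\chi_j\le2\int f|D\chi_j|\to0,$$
a contradiction. Touching from below is symmetric.

*A Lipschitz bound.* For $0<h\le\delta$ let
$$\omega(d)=K\big((d+h)^{1/3}-h^{1/3}\big).$$
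We claim that $u(x)-u(y)\le\omega(|x-y|)$ on $\overline B_\delta\times\overline B_\delta$, if first $\delta$ and then $h$ is chosen small.

If one of the points lies on $\partial B_\delta$, then $|u(x)-u(y)|\le C_\delta|x-y|$. Fix $d_0>0$ with $C_\delta d_0<Kd_0^{1/3}$. For small $h$, concavity gives $\omega(d)\ge C_\delta d$ on $[0,d_0]$, and we also have $\omega(d)\ge K_0d^{1/3}$ for $d\ge d_0$. So the claim holds for such pairs.

If the claim fails, $u(x)-u(y)-\omega(|x-y|)$ has a positive maximum at interior points $x\ne y$. Put $d=|x-y|$ and $e=(x-y)/d$. For each $\epsilon>0$, the theorem on sums [CIL, Theorem 3.2] gives a limiting superjet $(\omega'e,X)$ at $x$ and a limiting subjet $(\omega'e,Y)$ at $y$, with
$$X\le Y,\qquad (X-Y)e\cdot e\le4\omega''(d)+\epsilon.$$
The coefficient matrix of $\mathcal M$ at $\omega'e$ is positive, and $e$ is an eigenvector with eigenvalue $(1+\omega'^2)^{-3/2}$. Subtracting the two viscosity inequalities and letting $\epsilon\to0$, we obtain
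$$Kd^{1/3}\ge u(x)-u(y)\ge\frac{-4\omega''}{(1+\omega'^2)^{3/2}}=\frac{24}{K^2}\,\frac{(d+h)^{1/3}}{(1+\omega'^{-2})^{3/2}}.$$
Since $\omega'\ge\frac K3(3\delta)^{-2/3}$ and $K^3<24$, this is impossible for small $\delta$. So $u$ is Lipschitz, and (T1) applies.

*Sharpness.* In Case 2 of Section 2, the midpoint rule gives, for $h>0$ and some intermediate point $\xi$,
$$g(x',z+h)-g(x',z)=hg_z(x',z+h/2)+\frac{h^3}{24}g_{zzz}(x',\xi)\ge(1+o(1))\frac{h^3}{24}.$$
By (7), the upper limit is at most $24$. The singularity is not removable, so the upper limit equals $24$. ∎

## 5. Proof of Theorem D

We construct a hypersurface with $H=100z$ and then rescale it. The gluing follows the scheme of Székelyhidi [S2] for minimal hypersurfaces with cylindrical tangent cones. The additional task is to make the hypersurface a graph, and the gravity term makes this possible.

Let
$$\mathbf C=\{(\xi,\xi')\in\mathbb R^4\times\mathbb R^4:|\xi|=|\xi'|\}.$$
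All objects below are $O(4)\times O(4)$-invariant. Put $r=|x|$ and $\varrho=(r^2+z^2)^{1/2}$. We work where $\varrho$ is small.

On invariant functions, the Jacobi operator of $\mathbf C\times\mathbb R$ is
$$L_0=\partial_r^2+\frac6r\partial_r+\frac6{r^2}+\partial_z^2,\qquad L_0(r^{-2}h)=r^{-2}\Big(h_{rr}+\frac2rh_r+h_{zz}\Big). \tag{18}$$
Our leading profile is
$$w_0=z^5r^{-2}+v_1,\qquad v_1=-\tfrac{10}{3}z^3+6zr^2.$$
Direct computation gives
$$L_0w_0=100z,\qquad \partial_zw_0=\frac{5(z^2-r^2)^2+r^4}{r^2}\ge c\varrho^4r^{-2}. \tag{19}$$

### 5.1 An approximate solution

We use these properties of the Hardt–Simon foliation ([HS]; see [S1] and [S2, §2]).

- There are smooth invariant minimal hypersurfaces $S_\pm$ whose dilates foliate the two sides of $\mathbf C$.
- Outside a compact set, $S_\pm$ is the normal graph over $\mathbf C$ of $\pm r^{-2}+O(r^{-3})$, with the corresponding derivative bounds.
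- Orient the leaves by unit normals $\nu$, consistently with $\mathbf C$. Then $\Phi=|x\cdot\nu|\asymp r^{-2}$ is a positive Jacobi field on $S_\pm$.
- For $\lambda$ near $1$, $\lambda S_\pm$ is the normal graph over $S_\pm$ of a function whose derivatives $\nabla^i\partial_\lambda^j$ are $O(r^{-2-i})$.

Put $\varepsilon(z)=|z|^{5/3}$, $S(z)=\varepsilon(z)S_{\operatorname{sgn}z}$ and $S(0)=\mathbf C\setminus\{0\}$. Let
$$M=\bigcup_zS(z)\times\{z\},\qquad M_R=M\cap\{\varrho\le R\}.$$
The set $M$ is the graph over $\mathbb R^8\setminus\{0\}$ of a continuous function homogeneous of degree $3/5$. In particular, $M_R$ is connected. On $M$,
$$c\varrho^{5/3}\le r\le\varrho,\qquad \Omega_0:=\varrho^5r^{-2}\le Cr. \tag{20}$$

For a weight $\Omega$, write $f=O_j(\Omega)$ if the $C^{j,1/2}$ norm of $f$ on each ball of radius $cr$, rescaled to unit size, is at most $C\Omega$. Scaling the properties above gives two descriptions of $M$.

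**(M1)** Where $r\le|z|$, near a height $z_0$, $M$ is a normal graph over $S(z_0)\times\mathbb R$. The graph function satisfies
$$f(\cdot,z_0)=0,\qquad |\nabla^i\partial_z^jf|\le C\varrho^{5-j}r^{-2-i}.$$
At scale $r$, $M$ is therefore within $O(\varrho^4r^{-2})=O(\varrho^{2/3})$ of this cylinder. The slices are minimal, and the mean curvature is even in $(f_z,\nabla f_z)$. Hence
$$H_M=O_0(\varrho^3r^{-2}+\varrho^8r^{-5})=O_0(\varrho^3r^{-2}).$$

**(M2)** Where $r\ge\varrho^{3/2}$, $M$ is the normal graph over $\mathbf C\times\mathbb R$ of $z^5r^{-2}+O_5(\varrho^{1/6}\Omega_0)$. In this region $\Omega_0\le\varrho^{1/2}r$.

Let $\mathbf n$ be the unit normal of $M$ close to $\nu$, and take $N=-\mathbf n$. The graph of $v\mathbf n$ over $M$ has mean curvature
$$H[v]=H_M+L_Mv+\mathcal Q(v).$$
Since $M$ has bounded geometry at scale $r$, for small $\delta$ we have
$$v,\tilde v=O_2(\delta r),\quad v-\tilde v=O_2(\Omega)\quad\Longrightarrow\quad\mathcal Q(v)-\mathcal Q(\tilde v)=O_0(\delta\Omega r^{-2}). \tag{21}$$

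We must solve $H[v]=100(z+v\mathbf n_z)$, where $\mathbf n_z=\mathbf n\cdot e_z$. Regard $v_1=O_2(\varrho^3)$ as a function on $M$. Its error satisfies
$$\mathcal R:=H[v_1]-100(z+v_1\mathbf n_z)=O_0(\varrho^{1/6}\Omega_0r^{-2}). \tag{22}$$
Indeed, where $r\le2\varrho^{3/2}$, every term is $O_0(\varrho^3r^{-2})=O_0(\varrho\,\Omega_0r^{-2})$ by (M1). Where $r\ge\varrho^{3/2}$, (M2) gives $H[v_1]=L_0w_0+O_0(\varrho^{1/6}\Omega_0r^{-2})$, and (19) applies.

### 5.2 Barriers

Fix $\kappa=1/100$. On $S_\pm$, let $\sigma$ be the arclength from the innermost orbit and let $\mathsf a(\sigma)$ be the volume of the orbit at $\sigma$. Define
$$F(\sigma)=\Phi(\sigma)\int_\sigma^\infty\frac1{\mathsf a\Phi^2}\Big(\int_0^{\sigma'}\mathsf a\Phi^2r^{-2-\kappa}\Big)d\sigma'.$$
Then $L_{S_\pm}F=-\Phi r^{-2-\kappa}$. Since $\mathsf a\Phi^2\asymp r^2$ at infinity, $F\asymp r^{-2-\kappa}$. Elliptic estimates give smoothness and the corresponding derivative bounds.

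For $0\le p\le6$, define on $M\cap\{r\le|z|\}$
$$B_p=|z|^p\varepsilon^{-2-\kappa}F(x/\varepsilon)\asymp\varrho^pr^{-2-\kappa}.$$
In the coordinates of (M1), each $z$-derivative of $B_p$ costs a factor $O(1/\varrho)$. Thus
$$L_MB_p\le\big(-c+C(r/\varrho)^2+C\varrho^{2/3}\big)r^{-2}B_p.$$
We can therefore fix $\vartheta>0$ so that, near the origin and with a smaller $c$,
$$L_MB_p\le-cr^{-2}B_p\qquad\text{on }\mathcal T=M\cap\{r<\vartheta|z|\}. \tag{23}$$

### 5.3 An exact solution

Put $p_0=5+\frac18+\kappa$ and $\Omega=\varrho^{p_0}r^{-2-\kappa}$. By (20),
$$\varrho^{1/8}\Omega_0\le\Omega\le C\varrho^{1/9}\Omega_0. \tag{24}$$
Let $\mathcal X_R$ and $\mathcal Y_R$ be the Banach spaces of invariant functions on $M_R$ that are $O_2(\Omega)$ and $O_0(\Omega r^{-2})$, respectively.

**Lemma 4.** *For small $R$, the operator $L_M:\mathcal X_R\to\mathcal Y_R$ has a right inverse bounded independently of $R$.*

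*Proof.* Let $\|f\|_{\mathcal Y_R}\le1$. Extend $f$ to $M_{4R}$ by reflection and cutoff.

*Near the axis.* By (23), we can solve $L_M\eta=f$ on $\mathcal T\cap\{\delta<|z|<2R\}$ with zero boundary values, and $|\eta|\le CB_{p_0}$. By the maximum principle, the solutions for $\delta'<\delta$ differ by at most $C\delta^{p_0}B_0$ on their common domain. As $\delta\to0$ they converge to a solution $\eta_1$, which depends linearly on $f$.

Let $\chi_1$ be a cutoff in $r/|z|$, equal to $1$ below $\vartheta/4$ and to $0$ above $\vartheta/2$. Schauder estimates give $\chi_1\eta_1=O_2(\Omega)$ on $M_{3R/2}$. There, the remainder $f_2=f-L_M(\chi_1\eta_1)$ is $O_0(\Omega r^{-2})$ and is supported in $r\ge\vartheta|z|/4$. Cut it off between $\varrho=R$ and $\varrho=3R/2$.

*Away from the axis.* Use (M2) to regard $r^2f_2$ as a function of $(r,z)$, and hence as an $O(3)$-invariant function on $\mathbb R^3\times\mathbb R$. It is $O(\varrho^{3+1/8})$ in scale-invariant Hölder norm.

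Since $5+\frac18$ is not an integer, (T2) in logarithmic polar coordinates gives an invariant solution of $\Delta_{\mathbb R^4}h=r^2f_2$. It satisfies $h=O(\varrho^{5+1/8})$, with scale-invariant $C^{2,1/2}$ bounds. By (18), $\eta_2=r^{-2}h$ satisfies
$$L_0\eta_2=f_2,\qquad \eta_2=O_2\big((r/\varrho)^\kappa\Omega\big).$$

For $\gamma\ll\vartheta$, let $\chi_2$ be a cutoff in $r/\varrho$, equal to $0$ below $\gamma$ and to $1$ above $2\gamma$. Set $\mathcal Pf=\chi_1\eta_1+\chi_2\eta_2$. On $M_R$,
$$L_M\mathcal Pf-f=[L_0,\chi_2]\eta_2+(L_M-L_0)(\chi_2\eta_2).$$
This has norm at most $C\gamma^\kappa+C_\gamma R^2$. Choose $\gamma$, and then $R$, to make it at most $1/2$. A Neumann series completes the proof. ∎

For $v=v_1+\eta$, our equation reads
$$L_M\eta=-\mathcal R-\mathcal Q(v_1+\eta)+\mathcal Q(v_1)+100\,\mathbf n_z\eta.$$
On the unit ball of $\mathcal X_R$ we have $v=O_2(\varrho^{1/9}r)$, by (20) and (24). By (21), the right side has Lipschitz constant $O(R^{1/9})$ as a map into $\mathcal Y_R$. By (22) and (24), $\|\mathcal R\|_{\mathcal Y_R}=O(R^{1/24})$.

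For small $R$, Lemma 4 and the contraction principle give a solution. Its normal graph $\Sigma$ is an immersed hypersurface with $H=100z$, and is smooth by elliptic regularity.

### 5.4 The vertical component of the normal is positive

Identify $\Sigma$ with $M_R$ through the normal graph, and let $J=N\cdot e_z$ on $\Sigma$.

Where $r\ge\varrho^{21/20}$, $\Sigma$ is the graph over $\mathbf C\times\mathbb R$ of $w=w_0+O_1(\varrho^{1/9}\Omega_0)$. The error in $w_z$ is
$$O(\varrho^{1/9}\Omega_0/r)=o(\varrho^4r^{-2}).$$
By (19),
$$J=(1+o(1))w_z\ge c\varrho^4r^{-2}\qquad\text{where }r\ge\varrho^{21/20}. \tag{25}$$

It remains to treat $\mathcal T'=\{r<\varrho^{21/20},\ \varrho<R_1\}$, with $R_1$ small. There put
$$V=z^4\varepsilon^{-2}\Phi(x/\varepsilon)\asymp\varrho^4r^{-2}.$$
This is a Jacobi field on each slice, and each of its $z$-derivatives costs a factor $O(1/\varrho)$. At scale $r$, the coefficients of $L_\Sigma$ and $L_M$ differ by $O(\varrho^{1/9})$. Hence (23) also holds for $L_\Sigma$, and
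$$|L_\Sigma V|\le C\big((r/\varrho)^2+\varrho^{1/9}\big)r^{-2}V\le C\varrho^{1/10}r^{-2}V.$$
By (5), we also have $L_\Sigma J\le100\le C\varrho^{1/10}r^{-2}V$ on $\mathcal T'$.

Take $p=4+\frac1{10}+\kappa$. By (20),
$$c\varrho^{1/10}V\le B_p\le C\varrho^{1/11}V.$$
Consider
$$Z=J-c_1V+C_1B_p.$$
By (25), for small $c_1>0$ we have $Z\ge0$ on the boundary part $r=\varrho^{21/20}$. Now choose $C_1$ so large that $L_\Sigma Z\le0$ in $\mathcal T'$ and $Z\ge0$ on the compact boundary part $\varrho=R_1$.

The function $Z$ is bounded, while $B_0\to\infty$ at the origin. If $Z$ were negative somewhere, $Z/B_0$ would therefore attain a negative interior minimum $-\lambda$. Then $Z+\lambda B_0\ge0$ would have an interior zero, contradicting $L_\Sigma(Z+\lambda B_0)<0$.

Thus $J\ge(c_1-C\varrho^{1/11})V$ on $\mathcal T'$. Together with (25), this proves that $J>0$ near the origin.

### 5.5 Conclusion

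Shrink $R$ so that $J>0$ on $\Sigma$. The horizontal projection $\pi:\Sigma\to\mathbb R^8\setminus\{0\}$ is then a local diffeomorphism, and $|\pi|=(1+o(1))r$. By (20), it is proper over a small punctured ball, so it is a covering there.

That punctured ball is simply connected, so the covering is a disjoint union of graphs. For small $R'$, the connected set $M_{R'}$ lies in this union and meets each graph. Hence there is only one graph, that of a function $\hat u$ with $\mathcal M\hat u=-100\hat u$.

By (20), $|\hat u|\le C|x|^{3/5}$. The innermost orbits of the slices $S(z)$ show that this order is attained on every small sphere. By (M2) and the bound on $v$, the dilations of the graph converge to $\mathbf C\times\mathbb R$, smoothly away from the axis. The function $u(x)=10\,\hat u(x/10)$ solves (1) and has the stated properties. ∎
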